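\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ddt}{\tfrac{{\rm d}}{{\rm d}t}}
\newcommand{\dds}{\tfrac{{\rm d}}{{\rm d}s}}

\begin{document}
\title{Jacobi fields and homogeneous spray geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M. Xu's Riemann curvature formula for a homogeneous spray manifold $(G/H,\bG)$ with an arbitrary linear decomposition $\fg=\fh+\fm$, and of his theorems on geodesics, submersion, parallel translations and S-curvature. In the chart $x\mapsto\exp(x)\cdot o$, the spray vector field is twice the vector of spray coefficients at the origin. This determines the covariant derivatives. The Riemann curvature is then obtained by differentiating a fundamental vector field twice along a geodesic. The same chart extends the correspondence between invariant spray structures and spray vector fields to non-reductive decompositions.

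\textbf{Mathematics Subject Classification (2010)}: 53B40, 53C30, 53C60

\textbf{Key words}: exponential chart, homogeneous spray manifold, Jacobi field, parallel translation, Riemann curvature, S-curvature
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background knowledge}
A spray structure $\bG$ on a manifold $M$ is a system of geodesic equations which need not come from a metric. It has covariant derivatives and a Riemann curvature, and also an S-curvature once a measure is chosen \cite{Sh2001}. It is {\it homogeneous} when $M=G/H$ and the Lie group $G$ preserves $\bG$.

Fix any vector space complement $\fm$ of $\fh=\mathrm{Lie}(H)$ in $\fg=\mathrm{Lie}(G)$, and identify $\fm$ with the tangent space at $o=eH$. We call $\fg=\fh+\fm$ a {\it linear decomposition}, and a {\it reductive} one if $\Ad(H)\fm\subset\fm$. The subscripts $\fh$ and $\fm$ denote the two components of a vector in $\fg$. The basic problem is to express the geometry of $\bG$ by data on $\fm$.

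\subsection{Motivation and earlier work}
For homogeneous Finsler metrics with a reductive decomposition, L. Huang \cite{Hu2015} expressed the curvatures through two maps, the spray vector field $\eta$ and the connection operator $N$. He used a local invariant frame and the Nomizu connection. M. Xu treated left invariant spray structures on Lie groups by calculating in invariant frames on $TG$ \cite{Xu-left,Xu-parallel}.

The general problem was solved by Xu in \cite{Xu-sub}; see \cite{XX2024} for a later application. His proof, the only one we know in this generality, has four stages. He develops a theory of submersions between spray structures, extends $\eta$ to get a left invariant spray structure on $G$, imports the calculus of \cite{Xu-left,Xu-parallel}, and computes brackets of vector fields on a sub-bundle of $TG$ with structure constants. The hardest result is the Riemann curvature formula, Theorem \ref{thm-F} below. Our purpose is to prove it, together with Theorems A--E of \cite{Xu-sub}, without any of these four stages.

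\subsection{Fundamental vector fields in spray geometry}
We work on $G/H$ and use two properties of the fundamental vector fields of the $G$-action.

First, in the chart $x\mapsto\exp(x)\cdot o$, $x\in\fm$, the field generated by $y\in\fm$ has the line $ty$ as an integral curve. This forces its linear part at the origin to be $\frac12[y,\cdot]_\fm$, which accounts for geodesics, parallel translations and S-curvature. Second, a fundamental vector field is a Jacobi field along every geodesic. These fields span $T_o(G/H)$, so the Jacobi equation can be read as a formula for the curvature.

Computing with fundamental vector fields is a classical method in Riemannian and affine geometry, and so is the observation that they are Jacobi fields. See Kostant \cite{Ko1955}, Kobayashi and Nomizu \cite{KN}, Besse \cite[Chapter 7]{Be1987} and Nikonorov \cite{Ni2013}. In Finsler geometry, Xu and Deng \cite{XD2015} used Killing frames to find the geodesic spray and the S-curvature. The Jacobi equation for sprays is also well known \cite{Sh2001,HM2019}. Our contribution is to show that these ideas give the theorems of \cite{Xu-sub} directly, with no metric and no reductive decomposition.

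\subsection{Main results}\label{subsection-main}
Throughout, $(G/H,\bG)$ is a homogeneous spray manifold with a linear decomposition $\fg=\fh+\fm$, and $\pi(g)=g\cdot o$. The differential at $o$ of the action of $g\in G$ is $g_*:\fm\to T_{g\cdot o}(G/H)$. All curves and vector fields are smooth.

For a curve $g(t)$ in $G$, we abbreviate $(L_{g(t)^{-1}})_*\dot g(t)\in\fg$ to $g^{-1}\dot g$ and call it the {\it velocity}. We say that $g(t)$ is an {\it $\fm$-lifting} of $c(t)=g(t)\cdot o$ if its velocity $y(t)$ lies in $\fm$. In that case $\dot c(t)=g(t)_*y(t)$. Such liftings exist locally and are determined by their initial points (Lemma \ref{lemma-lift}).

The following definitions are those of \cite{Xu-sub}. Given $y\in\fm\backslash\{0\}$, take the geodesic with $c(0)=o$ and $\dot c(0)=y$, and let $y(t)$ be the velocity of its $\fm$-lifting with $g(0)=e$. The {\it spray vector field} and the {\it connection operator} are
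\[
\eta(y)=-\dot y(0),\qquad N(y,w)=\tfrac12D\eta(y,w)-\tfrac12[y,w]_\fm\quad(w\in\fm),
\]
where $D\eta(y,w)=\dds|_{s=0}\eta(y+sw)$. The smoothness of $\eta$ will be seen in \eqref{eq-eta}. A left invariant spray structure on $G$ is the case $H=\{e\}$, $\fm=\fg$.

We now state Xu's theorems, keeping their letters. The first two concern geodesics.

\begin{maintheorem}\label{thm-A}
Assign to a geodesic $c(t)$ with $c(0)=o$ the velocity of its $\fm$-lifting with $g(0)=e$. This is a bijection from the germs at $t=0$ of such geodesics to the germs at $t=0$ of integral curves of $-\eta$ on $\fm\backslash\{0\}$. If the decomposition is reductive or $H$ is compact, it is also a bijection between the curves defined on any given interval $(a,b)\ni0$.
\end{maintheorem}

\begin{maintheorem}\label{thm-B}
Let $\overline{\bG}$ be a left invariant spray structure on $G$ whose spray vector field $\overline\eta$ agrees with $\eta$ on $\fm\backslash\{0\}$, and put $\mathcal L=\bigcup_{g\in G}(L_g)_*\fm$. Then $(\pi,\mathcal L)$ is a submersion from $\overline\bG$ to $\bG$. That is, $\mathcal L$ is complementary to $\ker\pi_*$, the field $\overline\bG$ is tangent to $\mathcal L\backslash0$, and $\pi$ maps the geodesics of $\overline\bG$ tangent to $\mathcal L$ to geodesics of $\bG$.
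\end{maintheorem}

The next two describe the linear and nonlinear covariant derivatives $D$ and $\widetilde D$. In both, $c(t)$ is any curve with nowhere-vanishing $\dot c(t)$, and $g(t)$ is an $\fm$-lifting of it.

\begin{maintheorem}\label{thm-C}
If $g(t)$ has velocity $y(t)$ and $W(t)=g(t)_*w(t)$, then
\[
D_{\dot c}W=g_*\big(\dot w+N(y,w)+[y,w]_\fm\big).
\]
Thus $W$ is linearly parallel exactly when $\dot w+N(y,w)+[y,w]_\fm=0$.
\end{maintheorem}

\begin{maintheorem}\label{thm-D}
If $g(t)$ has velocity $w(t)$ and $Y(t)=g(t)_*y(t)$ vanishes nowhere, then
\[
\widetilde D_{\dot c}Y=g_*\big(\dot y+N(y,w)\big).
\]
Thus $Y$ is nonlinearly parallel exactly when $\dot y+N(y,w)=0$.
\end{maintheorem}

The last two give the curvatures. Write $\ad_\fm(y)$ for the map $w\mapsto[y,w]_\fm$ on $\fm$.

\begin{maintheorem}\label{thm-E}
Suppose that $\Ad(H)$ acts unimodularly on $\fg/\fh$. With respect to any $G$-invariant smooth measure on $G/H$,
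\[
\mathbf S(o,y)=\Tr\big(N(y,\cdot)+\ad_\fm(y)\big),\qquad y\in\fm\backslash\{0\}.
\]
\end{maintheorem}

For a vector field $v(t)$ along an integral curve $y(t)$ of $-\eta$, the bracket with $\eta$ is defined as in \cite{Xu-sub} by
\begin{equation}\label{eq-bracket}
[v,\eta]=-[\eta,v]=\dot v+D\eta(y,v).
\end{equation}
It is the usual bracket when $v$ is the restriction of a vector field on $\fm\backslash\{0\}$.

\begin{maintheorem}\label{thm-F}
{\rm(1)} For $y\in\fm\backslash\{0\}$ and $w\in\fm$, the Riemann curvature is
\begin{align*}
\bR_y(w)={}&[y,[w,y]_\fh]_\fm+DN(\eta(y),y,w)-N(y,N(y,w))\\
&+N(y,[y,w]_\fm)-[y,N(y,w)]_\fm,
\end{align*}
where $DN(\eta(y),y,w)=\dds|_{s=0}N(y+s\eta(y),w)$.

{\rm(2)} Let $g(t)$ be an $\fm$-lifting of a geodesic, with velocity $y(t)$, and let $g(t)_*w(t)$ be linearly parallel. Then the vector fields $N(t)=N(y(t),w(t))$ and $R(t)=\bR_{y(t)}(w(t))$ along $y(t)$ satisfy
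\[
N(t)=[w(t),\eta],\qquad R(t)=[y(t),[w(t),y(t)]_\fh]_\fm+[\eta,N(t)].
\]
\end{maintheorem}

\subsection{Concluding remarks}
The proofs use only the definitions, elementary Lie theory, and existence and uniqueness for ordinary differential equations. They apply as they stand to Lie groups and to geodesic sprays of homogeneous Finsler metrics, and no formula from those special cases is assumed. As a byproduct, Theorem \ref{thm-corr} determines which maps $\eta$ occur for a given linear decomposition. In \cite{Xu-sub} this was done for reductive ones.

Section 2 recalls the definitions and the Jacobi equation. Section 3 introduces the exponential chart and proves Theorems \ref{thm-A} and \ref{thm-B}. Section 4 proves Theorems \ref{thm-C}--\ref{thm-F}.

\section{Preliminaries in spray geometry}

The notions in this section are standard \cite{Sh2001}. They do not depend on the chart, so they are preserved by every diffeomorphism preserving the spray structure (and, for the S-curvature, the measure).

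\subsection{Spray structure and covariant derivatives}
A {\it spray structure} is a smooth vector field on $TM\backslash0$ of the local form $\bG=y^i\partial_{x^i}-2\bG^i(x,y)\partial_{y^i}$, with $\bG^i(x,\lambda y)=\lambda^2\bG^i(x,y)$ for $\lambda>0$. We collect the coefficients into a vector $\Gamma=(\bG^i)$, and denote its Jacobian matrices in $x$ and $y$ by $\Gamma_x$ and $\bN$. The {\it linear} and {\it nonlinear covariant derivatives} along a curve $c(t)$ with $\dot c\neq0$ are
\[
D_{\dot c}W=\dot W+\bN(c,\dot c)W,\qquad
\widetilde D_{\dot c}Y=\dot Y+\bN(c,Y)\dot c\quad(Y\ne0).
\]
A field is {\it linearly} or {\it nonlinearly parallel} when the corresponding derivative vanishes. By Euler's identity,
\[
D_{\dot c}\dot c=\ddot c+2\Gamma(c,\dot c),
\]
and $c$ is a {\it geodesic} when this vanishes.

\subsection{Curvatures and Jacobi equation}
The {\it Riemann curvature}, and the {\it S-curvature} for a smooth measure $\sigma(x){\rm d}x^1\cdots{\rm d}x^n$, are
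\begin{align}
\bR_y&=2\Gamma_x-\big(y^j\partial_{x^j}\bN-2\bG^j\partial_{y^j}\bN\big)-\bN^2,\label{eq-R}\\
\mathbf S(x,y)&=\Tr\bN(x,y)-y^j\partial_{x^j}\log|\sigma|.\label{eq-S}
\end{align}

\begin{lemma}\label{lemma-jacobi}
Let $c_s(t)$ be a smooth family of geodesics, $c=c_0$ and $J=\partial_s|_{s=0}c_s$. Then $\bR_{\dot c}(J)=-D_{\dot c}D_{\dot c}J$.
\end{lemma}

\begin{proof}
Differentiating the geodesic equation in $s$ gives $\ddot J+2\bN\dot J=-2\Gamma_xJ$. Along $(c,\dot c)$, the expression in parentheses in \eqref{eq-R} is $\dot\bN$. Hence
\[
(\ddt+\bN)^2J=\ddot J+2\bN\dot J+(\dot\bN+\bN^2)J=-\bR_{\dot c}(J).\qedhere
\]
\end{proof}

\section{Homogeneous spray structure and exponential chart}

\subsection{Liftings of curves}
We begin with the facts about ordinary differential equations behind the definition of $\eta$. The global statements are needed only for Theorem \ref{thm-A}.

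\begin{lemma}\label{lemma-lift}
Let $I\ni0$ be an open interval and $g_0\in G$.
\begin{enumerate}
\item A curve $c:I\to G/H$ with $c(0)=g_0\cdot o$ has, near $t=0$, a unique $\fm$-lifting with $g(0)=g_0$. The lifting exists and is unique on $I$ if the decomposition is reductive or $H$ is compact.
\item Each curve $y:I\to\fg$ is the velocity of a unique curve $g:I\to G$ with $g(0)=g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $P=\{(t,g)\in I\times G\mid g\cdot o=c(t)\}$ is a fibre bundle over $I$ with fibre $H$. The graphs of $\fm$-liftings are the integral curves of the vector field $\partial_t+(L_g)_*(g_*^{-1}\dot c(t))$, which is tangent to $P$. This gives local existence and uniqueness. If $H$ is compact, then $P\to I$ is proper, so each maximal integral curve covers $I$.

If the decomposition is reductive, then $g(t)h$ is an $\fm$-lifting whenever $g(t)$ is one and $h\in H$, because its velocity is $\Ad(h^{-1})(g^{-1}\dot g)$. So one lifting on an open interval $I'$ around $t_1\in I$ provides liftings on $I'$ through all points of $P$ over $I'$. Therefore no $t_1\in I$ is an endpoint of the domain of a maximal lifting.

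(2) The equation $\dot g=(L_g)_*y(t)$ has unique local solutions, and left translates of solutions are solutions. The preceding argument shows again that maximal solutions are defined on $I$.
\end{proof}

\subsection{Spray vector field in the exponential chart}\label{subsection-chart}
The map $x\mapsto\exp(x)\cdot o$ from $\fm$ to $G/H$ has the identity as its differential at $0$. It defines the {\it exponential chart} around $o$, in which points and tangent vectors are both written as elements of $\fm$. All local expressions from now on refer to this chart.

For $z\in\fg$, let $z^*(p)=\dds|_{s=0}\exp(sz)\cdot p$ be the {\it fundamental vector field}. It depends linearly on $z$, and $z^*(o)=z_\fm$. As for any left action, $[z_1^*,z_2^*]=-([z_1,z_2]_\fg)^*$.

\begin{lemma}\label{lemma-chart}
Let $g(t)$ be a curve in $G$ with $g(0)=e$ and $\dot g(0)=y\in\fm$, and let $E(t):\fm\to\fm$ be the expression of $g(t)_*$ in the exponential chart. Then $E(0)=\mathrm{id}$ and $\dot E(0)=\frac12\ad_\fm(y)$.
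\end{lemma}

\begin{proof}
Clearly $E(0)=\mathrm{id}$. Consider the bilinear map $B(y,w)=\dds|_{s=0}\,y^*(sw)$ on $\fm\times\fm$. Since $\ddt|_{t=0}\,g(t)\cdot x=y^*(x)$, exchanging derivatives gives $\dot E(0)w=B(y,w)$.

For every $y\in\fm$, the line $ty$ is an integral curve of $y^*$. So $y^*(ty)=y$ and $B(y,y)=0$. Thus $B$ is skew-symmetric, and
\[
-[y,w]_\fm=[y^*,w^*](0)=B(w,y)-B(y,w)=-2B(y,w).\qedhere
\]
\end{proof}

Let $g(t)$ be an $\fm$-lifting of $c(t)$ with $g(0)=e$ and velocity $u(t)$. A field $V(t)=g(t)_*v(t)$ has the local expression $E(t)v(t)$, so Lemma \ref{lemma-chart} gives
\begin{equation}\label{eq-frame}
V=v,\qquad \dot V=\dot v+\tfrac12[u,v]_\fm\qquad\text{at }t=0.
\end{equation}
Taking $v=u$, we get $\ddot c(0)=\dot u(0)$. When $c$ is the geodesic with $\dot c(0)=y$, the two sides are $-2\Gamma(0,y)$ and $-\eta(y)$. Therefore
\begin{equation}\label{eq-eta}
\eta(y)=2\Gamma(0,y).
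\end{equation}
In particular, $\eta$ is smooth and positively $2$-homogeneous, and
\begin{equation}\label{eq-N}
\bN(0,y)w=\tfrac12D\eta(y,w)=N(y,w)+\tfrac12[y,w]_\fm.
\end{equation}

These formulae at $t=0$ suffice for all $t$. Indeed, if $g(t)$ is any $\fm$-lifting with velocity $u(t)$, then $\hat g(t)=g(t_0)^{-1}g(t_0+t)$ is an $\fm$-lifting with $\hat g(0)=e$ and velocity $u(t_0+t)$. The action of $g(t_0)^{-1}$ preserves $D$ and $\widetilde D$, and carries $g(t_0+t)_*v(t_0+t)$ to $\hat g(t)_*v(t_0+t)$. We refer to this as {\it translating to the origin}.

\subsection{Geodesics and submersion}

\begin{lemma}\label{lemma-geodesic}
Let $g(t)$ be an $\fm$-lifting of $c(t)$ with nowhere-vanishing velocity $y(t)$. Then $c$ is a geodesic if and only if $\dot y=-\eta(y)$.
\end{lemma}

\begin{proof}
We have $D_{\dot c}\dot c=g_*(\dot y+\eta(y))$. After translating to the origin, this is the sum of $\ddot c(0)=\dot y(0)$ and \eqref{eq-eta}.
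\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
By Lemmas \ref{lemma-lift}(1) and \ref{lemma-geodesic}, the assignment is defined on the stated domains and produces integral curves of $-\eta$. Conversely, let $y(t)$ be such an integral curve. Lemma \ref{lemma-lift}(2) gives a curve $g(t)$ on the same interval with velocity $y(t)$ and $g(0)=e$, and $g(t)\cdot o$ is a geodesic by Lemma \ref{lemma-geodesic}. The uniqueness statements in Lemma \ref{lemma-lift} make the two constructions inverse to each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The kernel of $\pi_*$ at $g$ is $(L_g)_*\fh$, which is complementary to $(L_g)_*\fm$. Let $g(t)$ be a geodesic of $\overline\bG$ with $\dot g(0)\in\mathcal L$. By Lemma \ref{lemma-geodesic} for $G/\{e\}$, its velocity $y(t)$ is an integral curve of $-\overline\eta$. This field is tangent to the closed submanifold $\fm\backslash\{0\}$ of $\fg\backslash\{0\}$, so $y(t)$ stays in $\fm$. Hence the flow of $\overline\bG$ preserves $\mathcal L\backslash0$, which proves the tangency. Moreover, $g(t)$ is an $\fm$-lifting with $\dot y=-\eta(y)$, so $\pi(g(t))$ is a geodesic by Lemma \ref{lemma-geodesic} for $G/H$.
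\end{proof}

\begin{remark}
In \cite{Xu-left,Xu-sub}, $\overline\eta$ is also described as the restriction to $T_eG\backslash\{0\}$ of the vertical field $\overline\bG_0-\overline\bG$, where $\overline\bG_0$ is the spray structure with geodesics $g\exp(ty)$. The lines $ty$ in the exponential chart are geodesics of $\overline\bG_0$, so its coefficients vanish at $x=0$. By \eqref{eq-eta}, the two descriptions agree.
\end{remark}

\subsection{Correspondence between $\bG$ and $\eta$}
This subsection is not used in Section 4. For a reductive decomposition, condition \eqref{eq-equiv} below is the $\Ad(H)$-equivariance of $\eta$, and we recover the correspondence in \cite[Section 5.3]{Xu-sub}. The reduction to the isotropy group is the one familiar from Wang's theorem on invariant connections (see \cite{KN}).

\begin{theorem}\label{thm-corr}
For any linear decomposition, $\bG\mapsto\eta$ is a bijection from the $G$-invariant spray structures on $M=G/H$ to the smooth positively $2$-homogeneous maps $\eta:\fm\backslash\{0\}\to\fm$ such that
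\begin{equation}\label{eq-equiv}
\eta(z_\fm)=(\Ad(h)\eta(y))_\fm+[z_\fm,z_\fh]_\fm
\end{equation}
for all $h\in H$ and $y\in\fm\backslash\{0\}$, where $z=\Ad(h)y$.
\end{theorem}

\begin{proof}
By \eqref{eq-eta}, prescribing $\eta$ means prescribing $\bG=y^i\partial_{x^i}-\eta^i(y)\partial_{y^i}$ along $T_oM\backslash\{0\}$. This field extends to a $G$-invariant field on $TM\backslash0$ if and only if it is $H$-invariant. The extension is unique, and it is smooth because $\pi$ has local sections. It is a spray structure, because the local form and the homogeneity are conditions along each fibre which diffeomorphisms of $M$ preserve.

It remains to express the $H$-invariance. Let $x(t)$ be a curve with $x(0)=0$, $\dot x(0)=y$ and $\ddot x(0)=-\eta(y)$. Since $h_*v=(\Ad(h)v)_\fm$, the curve $h\cdot x(t)$ has first derivative $z_\fm$ at $t=0$. Invariance means that its second derivative there is $-\eta(z_\fm)$. By the chain rule, this second derivative is $a-(\Ad(h)\eta(y))_\fm$, where $a$ is the second derivative at $t=0$ of $h\exp(ty)\cdot o=\exp(tz)\cdot o$. The latter is an integral curve of $z^*$, so
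\[
a=\dds|_{s=0}\,z^*(sz_\fm)=B(z_\fm,z_\fm)+\ddt|_{t=0}(\exp tz_\fh)_*z_\fm=[z_\fh,z_\fm]_\fm,
\]
with $B$ as in the proof of Lemma \ref{lemma-chart}. Thus $H$-invariance is equivalent to \eqref{eq-equiv}.
\end{proof}

\section{Parallel translation and curvature}

\subsection{Parallel translations}

\begin{proof}[Proof of Theorems \ref{thm-C} and \ref{thm-D}]
After translating to the origin, we may assume $t=0$ and $g(0)=e$. Use \eqref{eq-N}, together with \eqref{eq-frame} for $(u,v)=(y,w)$ and $(u,v)=(w,y)$ respectively:
\begin{align*}
D_{\dot c}W&=\dot w+\tfrac12[y,w]_\fm+\bN(0,y)w=\dot w+N(y,w)+[y,w]_\fm,\\
\widetilde D_{\dot c}Y&=\dot y+\tfrac12[w,y]_\fm+\bN(0,y)w=\dot y+N(y,w).\qedhere
\end{align*}
\end{proof}

\subsection{Homogeneous S-curvature formula}

\begin{proof}[Proof of Theorem \ref{thm-E}]
Apply Lemma \ref{lemma-chart} to $g(t)=\exp(ty)$. The invariance of the measure gives $\sigma(ty)\det E(t)=\sigma(0)$ for small $t$. Hence
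\[
-\ddt|_{t=0}\log|\sigma(ty)|=\Tr\dot E(0)=\tfrac12\Tr\ad_\fm(y).
\]
By \eqref{eq-N}, $\Tr\bN(0,y)=\Tr N(y,\cdot)+\frac12\Tr\ad_\fm(y)$. According to \eqref{eq-S}, $\mathbf S(o,y)$ is the sum of these two quantities.
\end{proof}

\subsection{Homogeneous Riemann curvature formula}
Let $g(t)$ be an $\fm$-lifting of a geodesic $c(t)$, with velocity $y(t)$. Write $N_y=N(y,\cdot)$ and $A_y=\ad_\fm(y)$. Theorem \ref{thm-C} says that $D_{\dot c}(g_*v)=g_*\nabla v$, where
\[
\nabla=\ddt+N_y+A_y.
\]
Since $\dot y=-\eta(y)$, the $t$-derivative of $N_y$ is $\dot N_y=-DN(\eta(y),y,\cdot)$. So the formula in Theorem \ref{thm-F}(1) reads
\begin{equation}\label{eq-goal}
\bR_y(w)=[y,[w,y]_\fh]_\fm-\big(\dot N_y-N_yA_y+N_y^2+A_yN_y\big)w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-F}]
(1) Choose the geodesic and its lifting so that $g(0)=e$ and $y(0)$ is the given vector. Put $z(t)=\Ad(g(t)^{-1})w$, so that $z(0)=w$ and $\dot z=[z,y]_\fg$. The curves
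\[
c_s(t)=\exp(sw)\cdot c(t)=g(t)\exp(sz(t))\cdot o
\]
are geodesics, with variation field $J=g_*z_\fm$. By Lemma \ref{lemma-jacobi}, $\bR_y(w)=-\nabla^2z_\fm$ at $t=0$.

The $\fm$-component of $\dot z=[z,y]_\fg$ is $\dot z_\fm=-A_yz_\fm-[y,z_\fh]_\fm$. Hence, for all $t$,
\[
\nabla z_\fm=N_yz_\fm-[y,z_\fh]_\fm.
\]
Apply $\nabla$ once more and set $t=0$. There $z_\fm=w$, $z_\fh=0$, $\dot z_\fm=-A_yw$ and $\dot z_\fh=[w,y]_\fh$, so
\[
\nabla^2z_\fm=\dot N_yw-N_yA_yw-[y,[w,y]_\fh]_\fm+(N_y+A_y)N_yw.
\]
This proves \eqref{eq-goal}.

(2) Since $D\eta(y,\cdot)=2N_y+A_y$, the bracket \eqref{eq-bracket} is $[v,\eta]=\dot v+(2N_y+A_y)v$. By Theorem \ref{thm-C}, the field $w(t)$ satisfies $\dot w=-(N_y+A_y)w$. Therefore $[w,\eta]=N_yw$, and
\begin{align*}
[\eta,N_yw]&=-\dot N_yw+N_y(N_y+A_y)w-(2N_y+A_y)N_yw\\
&=-\big(\dot N_y-N_yA_y+N_y^2+A_yN_y\big)w.
\end{align*}
By part (1), applied to the vectors $y(t)$ and $w(t)$, this equals $\bR_y(w)-[y,[w,y]_\fh]_\fm$.
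\end{proof}

\end{document}
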